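\documentclass[11pt, oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\nBIS{\textsc{\#BIS}}
\def\nPoints{\textsc{\#TU-Points}}
\def\nVertices{\textsc{\#TU-Vertices}}
\def\nPiece{\textsc{\#Piece}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}

\title{Approximate counting in totally unimodular polytopes:\\
from lattice points to vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that approximately counting the lattice points of an arbitrary totally unimodular polytope, with right-hand side in binary, is equivalent to approximately counting the vertices of a totally unimodular 0/1 polytope. The reason is geometric: the number of lattice points per unit volume is determined, up to a small error, by the constraints of polynomially bounded width. As an application, we give an FPRAS for the lattice points of every totally unimodular polytope whose matroid has no $M(K_5)$ minor, a class that properly contains integer flows and contingency tables. Here $K_5$ can be replaced by any graph of crossing number at most one. When $R_{12}$ is excluded instead, the problem is \nBIS-equivalent.
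\end{abstract}

\section{Introduction}

Our subject is counting in polytopes $Ax\leq b$ whose constraint matrix is \textit{totally unimodular} (TU), meaning that all its minors lie in $\{0,\pm1\}$. Contingency tables, integer flows, order-preserving maps and solutions of difference constraints are all lattice points of such polytopes.
\begin{description}[itemsep=0pt]
\item[Problem:] \nPoints.
\item[Instance:] A TU matrix $A\in\Zset^{m\times n}$ and a vector $b\in\Zset^m$, written in binary, such that $P=\{x:Ax\leq b\}$ is bounded.
\item[Output:] $|P\cap\Zset^n|$.
\end{description}
If the inequalities include $0\leq x_i\leq1$ for all~$i$, then the lattice points of $P$ are its vertices. We call this special case \nVertices.

Guo and Jerrum~\cite{GJ26} proved that approximating the number of vertices of a general 0/1 polytope is NP-hard, and singled out \nVertices{} as the case left open. It is at least as hard as \nBIS, the problem of counting independent sets in bipartite graphs~\cite{GJ23}. We use the notions of FPRAS and approximation-preserving (AP) reduction as defined in~\cite{DGGJ}.

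Our first result is that the special case is as hard as the general one.

\begin{theorem}\label{thm:main}
\nPoints{} and \nVertices{} are equivalent under AP-reductions.
\end{theorem}

We can determine the complexity for two large classes of matrices. The \textit{matroid of an instance} is the linear matroid on the rows of~$A$. It is cographic for flows and contingency tables, and graphic for difference constraints $x_i-x_j\leq b_{ij}$. Write $M(H)$ for the cycle matroid of a graph~$H$, and $R_{12}$ for the twelve-element regular matroid in Seymour's decomposition theorem~\cite{Sey}.

\begin{theorem}\label{thm:classes}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item Fix a graph $H$ that can be drawn in the plane with at most one crossing. There is an FPRAS for \nPoints{} on instances whose matroid has no $M(H)$ minor.
\item On instances whose matroid has no $R_{12}$ minor, \nPoints{} is equivalent to \nBIS{} under AP-reductions.
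\end{enumerate}
\end{theorem}

With $H=K_5$, part (a) covers every cographic matroid, as well as matroids such as $R_{10}$ and $R_{12}$ that are neither graphic nor cographic. Part (b) covers all systems of difference constraints. Theorem~\ref{thm:classes} falls short of classifying the unrestricted problem, and \S\ref{sec:remaining} describes what is missing.

Both theorems rest on an approximate formula for the number of lattice points. For a full-dimensional polytope $K\subset\Rset^k$, define the \textit{density}
\[
 \rho(K)=|K\cap\Zset^k|\,/\vol(K),
\]
with $\rho(K)=1$ if $k=0$. Suppose that $P$ is full-dimensional and $A$ has no zero row. For each row $a$, let $l_a$ and $u_a$ be the minimum and maximum of $a\cdot x$ over~$P$. These are integers, and $w_a=u_a-l_a$ is the \textit{width} of~$a$. Given a threshold $W$, call $a$ \textit{thin} if $w_a<W$, and \textit{wide} otherwise. Choose a maximal independent set $a_1,\dots,a_k$ of thin rows. The constraints $l_a\leq a\cdot x\leq u_a$ for thin~$a$ involve only the quantities $y_i=a_i\cdot x$, and so define a polytope $P_W\subset\Rset^k$. By total unimodularity, its density does not depend on the choice of $a_1,\dots,a_k$.

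\begin{theorem}\label{thm:density}
If $0<\eps\leq1$ and $W\geq25m^5/\eps$, then $e^{-\eps}\leq\rho(P)/\rho(P_W)\leq e^{\eps}$.
\end{theorem}

The threshold does not depend on~$b$. No gap between the thin and the wide rows is assumed. For instance, the widths could be $1,2,4,\dots,2^m$. Deleting the wide constraints may then change both the volume and the number of lattice points by exponential factors. The theorem asserts that the two factors agree.

Volume has long been used to count lattice points in polytopes that are wide in every direction, for example by Kannan and Vempala~\cite{KV}. Cryan and Dyer~\cite{CD}, and Cryan, Dyer and Randall~\cite{CDR}, treated small and large margins separately for tables with a fixed number of rows. The closest algorithmic results are recent, and both concern cographic matroids. Chen and Liu~\cite{CL} give an FPRAS for integer flows with unary capacities, and an OpenAI preprint~\cite{OAI} gives one for cell-bounded contingency tables with binary data. We use a theorem of Chen and Liu in \S\ref{sec:minors}. We do not use~\cite{OAI}, whose result follows from Theorem~\ref{thm:classes}(a). For graphic matroids, \nBIS-equivalence was known for 0/1 polytopes~\cite{GJ23}. For general TU polytopes, Leake and Mohammadi Yekta~\cite{LMY} give a deterministic approximation within an exponential factor.

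The proofs borrow two ideas. The induction on pairs of lattice points in \S\ref{sec:midpoint} is adapted from the log-concavity proof in~\cite{LMY}, which goes back to Csikv\'ari and Imolay~\cite{CI}. We extend it to midpoints that are not lattice points, and to weights that are not products of univariate functions. The plan of estimating a partition function along Seymour's decomposition was used for the Ising model by Goldberg and Jerrum~\cite{GJ13}.

\subsection{Statement of AI use}
The proofs and the text of this paper were produced by an AI system, Claude.

\section{A midpoint inequality}\label{sec:midpoint}

A finite family $\cA$ of non-zero vectors is a \textit{unimodular system} if every minimal linear dependency among them can be scaled to have coefficients $\pm1$. All bases of $\cA$ then generate the same lattice, which we identify with $\Zset^n$. In the coordinates given by a basis, the members of $\cA$ are the rows of a TU matrix. Conversely, the non-zero rows of a TU matrix form a unimodular system. A \textit{point} of $\cA$ is a vector $p\in\Zset^n$, or equivalently a linear functional on $\spn\cA$ that is integral on~$\cA$. For background, see Schrijver~\cite[Chapters~19--21]{Sch}.

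Call a point $g$ \textit{short} if $|a\cdot g|\leq1$ for all $a\in\cA$. Every point $\sigma$ is congruent modulo $2\Zset^n$ to a short point. Indeed, the polytope
\[
 \{x:\lfloor a\cdot\sigma/2\rfloor\leq a\cdot x\leq\lceil a\cdot\sigma/2\rceil\text{ for all }a\in\cA\}
\]
is non-empty and integral. If $p$ is one of its vertices, then $\sigma-2p$ is short.

We say that $F:\Zset^n\to\Rset_{\geq0}$ is \textit{$\cA$-concave} if
\begin{equation}\label{eq:concave}
 F(q)F(q')\leq F(p)F(p')\quad\text{whenever $q+q'=p+p'$ and $p-p'$ is short.}
\end{equation}
This property is preserved by products, translations and the reflection $p\mapsto-p$. It holds for $p\mapsto w(a\cdot p)$ if $a\in\cA$ and $w$ is a log-concave sequence whose support is an interval.

\begin{lemma}\label{lem:midpoint}
Let $F$ be $\cA$-concave with finite support, and let $a_1,\dots,a_k\in\cA$ be independent. Put $\pi(p)=(a_1\cdot p,\dots,a_k\cdot p)$ and $F_\pi(y)=\sum_{\pi(p)=y}F(p)$. If $y,y',z\in\Zset^k$ satisfy $y+y'=2z+e$, where $e$ is zero or a unit coordinate vector, then
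\[
 F_\pi(y)F_\pi(y')\leq F_\pi(z)F_\pi(z+e).
\]
\end{lemma}

\begin{proof}
Call a function $G$ \textit{symmetric} if it is $\cA$-concave, has finite support, and satisfies $G(\sigma-p)=G(p)$ identically for some point $\sigma$ with $\pi(\sigma)=2z+e$. We claim that every symmetric $G$ satisfies
\[
 D(G):=G_\pi(y)-G_\pi(z)\leq0.
\]
The lemma follows on applying the claim to $G(p)=F(p)F(\sigma-p)$ and summing over all $\sigma$ with $\pi(\sigma)=2z+e$.

We prove the claim by induction on the size of the support. The case $G=0$ is trivial, so we may normalise $\max G=1$. First we locate a maximum. Choose a short $g\equiv\sigma\pmod 2$. The entries of $\pi(g)$ lie in $\{0,\pm1\}$ and are congruent to those of~$e$, so after a change of sign $\pi(g)=e$. The point $p=(\sigma-g)/2$ then has $\pi(p)=z$. For every $q$, \eqref{eq:concave} gives
\[
 G(q)^2=G(q)G(\sigma-q)\leq G(p)G(\sigma-p)=G(p)^2.
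\]
Hence $G(p)=1$ and $G_\pi(z)\geq1$.

For each point $v$ with $\pi(v)=0$, define $G^{(v)}(q)=G(q)G(q+v)$. This function is symmetric, with $\sigma-v$ in place of~$\sigma$. Grouping pairs of points in a fibre of $\pi$ by their difference, we find
\[
 G_\pi(y)^2-G_\pi(z)^2=\sum_{\pi(v)=0}D(G^{(v)}).
\]
If $v\neq0$, the support of $G^{(v)}$ is a proper subset of the support of~$G$, so $D(G^{(v)})\leq0$ by induction. As $G^{(0)}=G^2$, this leaves
\[
 D(G)\,\big(G_\pi(y)+G_\pi(z)\big)\leq D(G^2).
\]
If $D(G)>0$, the second factor on the left is at least~2, and so $D(G^2)\geq2D(G)$. Now $G^2$ is symmetric, with maximum~1 and the same support as~$G$. The argument can therefore be repeated, giving $D(G^{2^j})\geq2^jD(G)$ for all~$j$. This is impossible, because $D(G^{2^j})$ is at most the size of the support.
\end{proof}

For indicator functions of TU polytopes, the case $e=0$ is due to Leake and Mohammadi Yekta~\cite{LMY}. We need the case $e\neq0$ for the next lemma. It says that moving one constraint by one unit moves the distribution of every row by at most one unit, however large the polytope is.

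\begin{lemma}\label{lem:shift}
Let $A$ be TU and $b$ integral, with $\{x:Ax\leq b\}$ bounded and non-empty. Obtain $b'$ by increasing one entry of $b$ by~$1$. Let $X$ and $X'$ be uniform lattice points satisfying $Ax\leq b$ and $Ax\leq b'$, respectively. For every non-zero row $a$ of $A$ and every real~$t$,
\[
 \Pr[a\cdot X'>t+1]\leq\Pr[a\cdot X>t]\qquad\text{and}\qquad\Pr[a\cdot X>t+1]\leq\Pr[a\cdot X'>t].
\]
\end{lemma}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ count the lattice points with $a\cdot x=i$ in the first and second polytope. We show that
\begin{equation}\label{eq:ratio}
 \alpha_i\beta_{j+1}\leq\alpha_j\beta_{i+1}\qquad\text{for all $i\leq j$.}
\end{equation}

Introduce a new variable $\tau$. Let $\cA$ consist of the linear forms $a\cdot x$ and $\tau$, together with the entries of $Ax-\tau(b'-b)$. This system is unimodular, since its matrix arises from $A$ by repeating a row and then appending a signed unit column and a unit row. Let $V(x,\tau)$ be the sum of the positive entries of $Ax-\tau(b'-b)-b$. For $0<\eta<1$ and large $R$, set $F=\eta^{V}$ at points where every form in $\cA$ has absolute value at most~$R$, and $F=0$ elsewhere. As a product of log-concave functions of single forms, $F$ is $\cA$-concave.

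Take $\pi(x,\tau)=(a\cdot x,\tau)$, and write $\tilde\alpha_s=F_\pi(s,0)$ and $\tilde\beta_s=F_\pi(s,1)$. Fix $i\leq j$. Choose $R$ so large that these numbers are positive for $i\leq s\leq j+1$, and that no lattice point of either polytope is cut off. Lemma~\ref{lem:midpoint}, with $z=(s+1,0)$ and $e=(0,1)$, gives $\tilde\alpha_s\tilde\beta_{s+2}\leq\tilde\alpha_{s+1}\tilde\beta_{s+1}$. So $\tilde\beta_{s+1}/\tilde\alpha_s$ is non-increasing for $i\leq s\leq j$, and $\tilde\alpha_i\tilde\beta_{j+1}\leq\tilde\alpha_j\tilde\beta_{i+1}$. Letting $\eta\to0$ proves~\eqref{eq:ratio}.

Put $q=\Pr[a\cdot X>t]$ and $q'=\Pr[a\cdot X'>t+1]$. Summing \eqref{eq:ratio} over $i\leq t<j$ gives $(1-q)q'\leq q(1-q')$, that is, $q'\leq q$. Lemma~\ref{lem:midpoint} also gives $\tilde\beta_s\tilde\alpha_{s+2}\leq\tilde\beta_{s+1}\tilde\alpha_{s+1}$, from which the second inequality follows in the same way.
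\end{proof}

\section{The reduction}\label{sec:reduction}

The uniform distribution on a polytope is a mixture of uniform distributions on its intersections with translates of the lattice. Translating the lattice has the same effect as moving each constraint by a bounded amount. So Lemma~\ref{lem:shift} allows us to compare counting with volume.

\begin{lemma}\label{lem:compare}
Let $K=\{x\in\Rset^n:Ax\leq b\}$, where $A$ is TU with $m$ rows and $b$ is real. Suppose $K$ is bounded, is full-dimensional and contains a lattice point. Let $X$ be uniform on $K\cap\Zset^n$ and $Y$ uniform on~$K$. If a row $a$ has width $w>0$ over $K$, then for every real~$t$,
\[
 \big|\Pr[a\cdot X\leq t]-\Pr[a\cdot Y\leq t]\big|\leq(m+1)n^2/w.
\]
\end{lemma}

\begin{proof}
Write $Y=\lfloor Y\rfloor+\theta$ with $\theta\in[0,1)^n$. Conditional on $\theta$, the point $\lfloor Y\rfloor$ is uniform on the integer solutions of $Ax\leq\lfloor b-A\theta\rfloor$. This right-hand side differs from $\lfloor b\rfloor$ by at most $n$ in each entry. We can pass from one to the other in at most $mn$ unit steps. By making all the increases first, we keep the system feasible throughout. Apply Lemma~\ref{lem:shift} to each step, use $|a\cdot\theta|\leq n$, and average over~$\theta$. With $d=(m+1)n$, the result is
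\[
 \Pr[a\cdot Y>t+d]\leq\Pr[a\cdot X>t]\leq\Pr[a\cdot Y>t-d].
\]
It remains to show that the probability density $f$ of $a\cdot Y$ is at most $n/w$. Take the section of $K$ at $a\cdot x=s$, and form the two cones over it whose apexes are a minimiser and a maximiser of $a\cdot x$. They lie in $K$, have disjoint interiors, and have total volume $\vol(K)f(s)w/n$. So $f(s)\leq n/w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose a basis $B$ of the rows greedily, in order of increasing width. Each row $a$ is then a $\{0,\pm1\}$-combination of members of $B$ of width at most~$w_a$. Let $Q\supseteq P$ be defined by the constraints $l_a\leq a\cdot x\leq u_a$ for those $a$ that are thin or belong to~$B$. In the coordinates given by $B$, the polytope $Q$ is the product of $P_W$ with one interval for each wide member of~$B$. Hence
\begin{equation}\label{eq:product}
 \rho(Q)=\rho(P_W)\prod_{a\in B\text{ wide}}(1+1/w_a).
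\end{equation}

Next we bound $\vol(Q)/\vol(P)$. For each row pick a minimiser and a maximiser in~$P$, and let $c$ be the average of these $2m$ points. Then $a\cdot c$ is at distance at least $w_a/(2m)$ from both $l_a$ and~$u_a$. By the choice of~$B$, the polytope $P$ contains the box
\[
 \{x:|a\cdot(x-c)|\leq w_a/(2mn)\text{ for all }a\in B\}.
\]
Since $\vol(Q)\leq\prod_{a\in B}w_a$, it follows that $\vol(Q)/\vol(P)\leq(mn)^n$.

Now cut $Q$ down to $P$ by imposing the missing constraints one after another. Each is moved inwards in steps. Every step halves the volume, except that the last step for each constraint may remove less than half. As $n\leq m$, the total number of steps is at most
\[
 2m+n\log_2(mn)\leq2m(1+\log_2m)\leq2m^2.
\]
A step replaces a polytope $K\supseteq P$ by $K'=K\cap\{a\cdot x\leq t\}$, where $a$ or $-a$ is a wide row. The width of $a$ over $K$ is at least~$W$. We can describe $K$ using the $2m$ rows of $A$ and $-A$, with redundant bounds where necessary. In the notation of Lemma~\ref{lem:compare}, we have $\Pr[a\cdot Y\leq t]\geq\frac12$, and so
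\[
 \left|\frac{\rho(K')}{\rho(K)}-1\right|=\left|\frac{\Pr[a\cdot X\leq t]}{\Pr[a\cdot Y\leq t]}-1\right|\leq\frac{2(2m+1)n^2}{W}\leq\frac{6m^3}{W}\leq\frac12.
\]
Thus one step changes $\log\rho$ by at most $12m^3/W$. Summing over the steps and using~\eqref{eq:product},
\[
 |\log\rho(P)-\log\rho(P_W)|\leq(24m^5+n)/W\leq\eps.\qedhere
\]
\end{proof}

An instance of \nPoints{} is \textit{unary} if it is supplied with an upper bound, written in unary, on the widths of all its rows.

\begin{lemma}\label{lem:unary}
\nPoints{} is AP-reducible to its restriction to full-dimensional unary instances. The matroid of the new instance is a minor of the original one.
\end{lemma}

\begin{proof}
By linear programming, test whether $P$ is empty and, if not, compute all the widths. The rows of width zero determine the affine hull of~$P$. Extend a basis of these rows to a basis of all rows, use it as a coordinate system, and substitute the values of the constant coordinates. This preserves total unimodularity and the number of lattice points, and it replaces the matroid by a contraction. Delete any zero rows. So we may assume that $P$ is full-dimensional, the case of a single point being trivial.

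Take $W=\lceil25m^5/\delta\rceil$, where $\delta$ is a small constant multiple of the required accuracy. By Theorem~\ref{thm:density}, $|P\cap\Zset^n|$ is within a factor $e^{\pm\delta}$ of
\[
 |P_W\cap\Zset^k|\cdot\vol(P)/\vol(P_W).
\]
The two volumes have an FPRAS~\cite{DFK}. Finally, $P_W$ is described by the thin rows and their negatives, and these have width less than~$W$. Here and below we ignore parallel elements when speaking of the matroid of an instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is immediate. For the other, Lemma~\ref{lem:unary} lets us start from a unary instance with width bound~$W$. Using a basis of rows as coordinates and translating, we may assume $P\subseteq[0,W]^n$. For $0<\delta<1$, put $N=\lceil nW^2/\delta\rceil$ and substitute
\[
 x_i=y_{i,1}+\dots+y_{i,2N}-N,\qquad0\leq y_{i,j}\leq1.
\]
Repeating columns and appending unit rows preserve total unimodularity, so this is an instance of \nVertices. It has $\sum_{x\in P\cap\Zset^n}\prod_i\binom{2N}{N+x_i}$ vertices. For $0\leq s\leq W$,
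\[
 1\geq\binom{2N}{N+s}\Big/\binom{2N}{N}=\prod_{j=1}^s\Big(1-\frac{2j-1}{N+j}\Big)\geq1-\frac{s^2}{N}.
\]
So the number of vertices, divided by $\binom{2N}{N}^n$, lies between $(1-\delta)|P\cap\Zset^n|$ and $|P\cap\Zset^n|$.
\end{proof}

\section{Excluded minors}\label{sec:minors}

In this section we identify each vector with its negative and discard repetitions, so our matroids are simple. We may also take the graph $H$ to be simple, since subdividing its edges only enlarges the class in Theorem~\ref{thm:classes}(a).

A \textit{joint} is a unimodular system that is empty, a single vector, or a \textit{triangle} (three vectors spanning a plane). A matroid is \textit{internally 4-connected} if it is 3-connected and has no 3-separation with at least four elements on each side. We need the following standard facts, in which $\cC$ is a unimodular system.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
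\item The matroid of $\cC$ determines $\cC$ up to linear isomorphism and signs. If the matroid is graphic, the points of $\cC$ are integer heights on the vertices of a connected graph, up to an additive constant. If it is cographic, they are the integer circulations in a directed graph. In both cases the graph can be found in polynomial time.
\item If $\cC$ is internally 4-connected, or is 3-connected with no $R_{12}$ minor, then it is graphic, cographic or $R_{10}$.
\item If two unimodular systems contain a joint $J$ and their spans meet in $\spn J$, then their union is unimodular.
\item If $\cC$ is not internally 4-connected, we can find in polynomial time a partition $\cC=X\cup Y$ into non-spanning sets, and a joint $J$ spanning $\spn X\cap\spn Y$, such that $\cC\cup J$ is unimodular and the matroids of $X\cup J$ and $Y\cup J$ are isomorphic to minors of that of~$\cC$. If $\cC$ is not 3-connected, we can take $|J|\leq1$.
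\end{enumerate}
Fact (S2) is Seymour's theorem~\cite{Sey}. Fact (S3) says that regularity is preserved by direct sums, parallel connections and generalised parallel connections across a triangle. For (S4), one takes a separation of least order. It expresses the matroid as a 1-, 2- or 3-sum of two of its minors~\cite[(2.6), (4.1)]{Sey}, and (S1) and (S3) realise the sum by vectors. See~\cite{Oxl,Sch,Tru} for the representation theory and the algorithms.

We reduce unary instances to the following weighted problem. For a point $p$ of $\cC$ and a joint $J\subseteq\cC$, write $p|_J$ for the restriction of $p$ to $\spn J$, which is a point of~$J$.
\begin{description}[itemsep=0pt]
\item[Problem:] \nPiece.
\item[Instance:] A unimodular system $\cC$; an interval $I_a\subset\Zset$, with length in unary, for each $a\in\cC$; and, for certain joints $J\subseteq\cC$, a finitely supported $J$-concave function $h_J$, given as a table of rationals.
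\item[Output:] The sum of $\prod_Jh_J(p|_J)$ over the points $p$ of $\cC$ with $a\cdot p\in I_a$ for all $a\in\cC$.
\end{description}

\begin{lemma}\label{lem:pieces}
Full-dimensional unary instances of \nPoints{} are AP-reducible to instances of \nPiece{} whose matroids are internally 4-connected minors of the original matroid. If the original matroid has no $R_{12}$ minor, we may instead use 3-connected minors, with no tables on triangles.
\end{lemma}

\begin{proof}
Let $\cA$ be the system of rows and $W$ the width bound. We build a tree with a unimodular system $\cC_i$ at each node and a joint on each edge, the joint being contained in the systems at both ends. Start with the single node~$\cA$. While some node $\cC$ is not internally 4-connected, apply (S4) and replace it by nodes $X\cup J$ and $Y\cup J$, linked by an edge carrying~$J$. In the second case of the lemma, split only nodes that are not 3-connected.

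Each old joint at $\cC$ lies in one of the new nodes, to which we attach its edge. This is clear except for a triangle. Two elements of a triangle lie on one side, say in~$X$. The third then lies in $X$ or in $\spn J$. In the latter case it belongs to~$J$, since a unimodular system has at most one element on a line and three in a plane.

A node of rank $r$ is split into two of smaller rank, and their ranks sum to at most $r+2$. By induction there are at most $4n$ nodes in the end. Splitting also preserves the identity
\begin{equation}\label{eq:rank}
 \sum_{\text{nodes}}\rk\cC_i-\sum_{\text{edges}}\rk J=n.
\end{equation}
Root the tree, and let $J_i$ be the joint between node $i$ and its parent, with $J_i=\emptyset$ at the root. List the nodes so that parents come first. Node $i$ raises the rank of the union by at most $\rk\cC_i-\rk J_i$, and \eqref{eq:rank} forces equality. So $\spn\cC_i$ meets the span of the earlier nodes exactly in $\spn J_i$.

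This has two consequences. First, $\bigcup_i\cC_i$ is unimodular, by (S3). Each of its members $a$ is thus a $\{0,\pm1\}$-combination of a basis of~$\cA$, so its range $I_a$ over $P$ has length at most~$nW$. Compute these ranges by linear programming. Second, the lattice points of $P$ correspond to families $(p_i)$ that agree on joints, where $p_i$ is a point of $\cC_i$ respecting the intervals~$I_a$. Summing over such $p_i$, define
\begin{equation}\label{eq:dp}
 T_i(z)=\sum_{p_i:\;p_i|_{J_i}=z}\ \prod_{j\text{ child of }i}T_j(p_i|_{J_j}).
\end{equation}
The value at the root is $|P\cap\Zset^n|$, and each table has at most $(nW+1)^2$ non-zero entries.

Working up from the leaves, we compute a $J_i$-concave approximation $h_i$ to~$T_i$. Let $S_i$ be the right side of~\eqref{eq:dp} with each $T_j$ replaced by~$h_j$. We claim that $S_i$ is $J_i$-concave. Its summand is $\cC_i$-concave, because a short point restricts to a short point of any joint. If $|J_i|=1$, the claim is Lemma~\ref{lem:midpoint}. If $J_i$ is a triangle, a non-zero short point vanishes on one element and is $\pm1$ on the other two. It is thus a unit vector, up to sign, when a suitable pair of elements is used for~$\pi$. So Lemma~\ref{lem:midpoint} applies again.

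Each value $S_i(z)$ is an instance of \nPiece, obtained by shrinking the intervals for $J_i$ to single values and multiplying any tables on the same joint. Fix a small $\delta>0$. By taking medians, we may assume that the oracle returns all these values within a factor $e^{\pm\delta}$. In particular we learn the support of~$S_i$.

The estimates may violate~\eqref{eq:concave}, so we repair them. Compute a rational function $\psi$ on the support with $|\psi-\log S_i|\leq2\delta$. Then find $\varphi$ with $|\varphi-\psi|\leq2\delta$ that satisfies the logarithms of the inequalities~\eqref{eq:concave}. This is a linear program of polynomial size, and $\log S_i$ is feasible.

Finally we round $e^\varphi$ to rationals. Let $\Delta(z)=\sum_{a\in J_i}(a\cdot z-\min I_a)^2$. For $p,p',q,q'$ as in~\eqref{eq:concave},
\[
 \Delta(q)+\Delta(q')-\Delta(p)-\Delta(p')=\tfrac12\sum_{a\in J_i}\Big[\big(a\cdot(q-q')\big)^2-\big(a\cdot(p-p')\big)^2\Big].
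\]
By parity, this is at least 2 unless $q-q'$ is also short. In that case $\{q,q'\}=\{p,p'\}$, since short points of a joint that are congruent modulo~2 agree up to sign. Put $\kappa=\delta/(3n^2W^2)$. Then $\varphi-\kappa\Delta$ satisfies each non-trivial inequality with slack at least~$2\kappa$. Choose a rational $h_i$, with the same support as $S_i$, such that $|\log h_i-(\varphi-\kappa\Delta)|\leq\kappa/2$. This table is $J_i$-concave, has polynomial bit length, and is within a factor $e^{\pm6\delta}$ of~$S_i$.

Since $h_i$ is compared with $S_i$, the errors add along the tree. The error at the root is at most a factor $e^{\pm24n\delta}$, so an inverse polynomial $\delta$ suffices.
\end{proof}

For cographic pieces we use the FPRAS for log-concave subset convolution of Chen and Liu~\cite{CL}. Let $\mu,\nu:2^U\to\Rset_{\geq0}$ be given by evaluation oracles, and suppose their multi-affine generating polynomials are log-concave on the positive orthant. Suppose we know a set in each support, and a bound $R$ on the ratio between non-zero values of each function. Their theorem approximates $\sum_{S\subseteq U}\mu(S)\nu(U\setminus S)$ to relative error $\eps$, with probability at least $\frac34$, in time polynomial in $|U|$, $\log R$ and~$\eps^{-1}$.

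\begin{lemma}\label{lem:flows}
There is an FPRAS for \nPiece{} on cographic systems that are internally 4-connected, and on cographic systems that are 3-connected and have no tables on triangles.
\end{lemma}

\begin{proof}
Systems of rank at most five are handled by enumeration. So the points are the circulations in an orientation of a simple 3-connected graph~$G$, and a triangle of the matroid is a 3-edge cut. If both shores of the cut have more than one vertex, then each contains at least three edges. The edges in one shore, together with one cut edge, then form a side of a 3-separation with at least four elements on each side. Hence every table on a triangle sits at a vertex of degree three.

Subtract the lower bounds, so that the flow on an edge $e$ satisfies $0\leq x_e\leq c_e$. For each half-edge $t$ of $e$, put $c_t=c_e$, and put $y_t=x_e$ at the tail and $y_t=c_e-x_e$ at the head. The required sum takes the form
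\[
 Z=\sum_{0\leq y\leq c}f(y)\,g(c-y),\qquad f=\prod_vf_v,\quad g=\prod_eg_e.
\]
Here $f_v$ depends on the half-edges at~$v$. It prescribes their sum, which expresses conservation of flow, and it includes the table at~$v$ if there is one. The factor $g_e$ depends on the two halves of~$e$. It requires their sum to be $c_e$, and includes the log-concave table on~$e$ if there is one. All factors vanish outside the range $0\leq y_t\leq c_t$. If any factor is identically zero, then $Z=0$.

Otherwise each factor has an M-concave logarithm, in the sense of Murota~\cite{Mur}. This is immediate except for a table on a triangle. Choose coordinates in which the three forms are $s_1$, $s_2$ and $s_1-s_2$. Then \eqref{eq:concave} is the discrete midpoint inequality, which characterises L$^\natural$-concavity of the logarithm~\cite[Theorem~7.7]{Mur}. In particular the support is defined by bounds on the three forms~\cite[\S5.5]{Mur}. In the variables $y_t$ it is therefore a box cut by a hyperplane of constant sum, which is an M-convex set. The exchange inequality for points at $\ell_1$-distance four is a case of~\eqref{eq:concave}, and together these imply M-concavity~\cite[Theorem~6.4]{Mur}.

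Br\"and\'en and Huh~\cite[Theorem~3.14]{BH} show that $\sum_yh(y)\prod_t\xi_t^{y_t}/y_t!$ is a Lorentzian polynomial whenever $\log h$ is M-concave. They also show that Lorentzian polynomials are log-concave, and closed under products and polarisation. Let $U$ be a disjoint union of sets $U_t$ of size~$c_t$. For $S\subseteq U$ with $|S\cap U_t|=y_t$, the two polarised polynomials have coefficients
\[
 \mu(S)=f(y)\prod_t\frac{(c_t-y_t)!}{c_t!},\qquad\nu(S)=g(y)\prod_t\frac{(c_t-y_t)!}{c_t!}.
\]
Each $y$ arises from $\prod_t\binom{c_t}{y_t}$ sets, so $\sum_S\mu(S)\nu(U\setminus S)=Z/\prod_tc_t!$. Sets in the supports and a bound $R$ can be found factor by factor. The algorithm of Chen and Liu now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Lemmas \ref{lem:unary} and~\ref{lem:pieces} and (S2), it suffices to treat \nPiece{} for the graphic, cographic and $R_{10}$ pieces that arise. Lemma~\ref{lem:flows} deals with the cographic ones. Pieces of rank at most five, which include $R_{10}$, are handled by enumeration. So consider a graphic piece with graph~$G$. After fixing the height of one vertex, every height $p_v$ lies in a known interval of polynomial length.

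(a) Here $M(G)$ is internally 4-connected and $G$ has no $H$ minor. Robertson and Seymour~\cite{RS} proved that, for a constant $k_H$, every graph with no $H$ minor has a tree decomposition of adhesion at most three in which each torso is planar or has treewidth at most~$k_H$. Splitting the planar torsos further, we may assume that each of their triangles bounds a face.

If $G$ has treewidth at most $\max\{k_H,10\}$, we compute the sum exactly by dynamic programming. This is possible because every edge and triangle of $G$ is contained in a bag. Otherwise some torso $G_0$ is planar and has more than ten vertices. Each component of $G-V(G_0)$ has exactly three neighbours, which form a triangle of~$G_0$. By internal 4-connectivity, the components attached to a given triangle meet at most three edges in total. They therefore consist of a single vertex, which can be drawn in the face bounded by the triangle. So $G$ is planar, the piece is cographic, and Lemma~\ref{lem:flows} applies.

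(b) Now there are tables only on edges. Linear programming decides whether the sum is zero, so suppose it is not. On its support, the logarithm of the table on an edge $uv$ has the form
\[
 \alpha+\beta(p_u-p_v)-\sum_j\gamma_j(p_u-p_v-j)_+,\qquad\gamma_j\geq0.
\]
Introduce Boolean variables $s_{v,i}$ indicating that $p_v\geq i$, treating these as constants outside the range of~$p_v$. Heights are affine in these variables, and
\[
 (p_u-p_v-j)_+=\sum_is_{u,i+j}(1-s_{v,i}).
\]
The bounds on $p_u-p_v$, and the conditions $s_{v,i+1}\leq s_{v,i}$, all say that certain products $s(1-s')$ vanish. We enforce them by adding $-Ks(1-s')$ to the logarithm of the weight. For a polynomially large~$K$, the assignments that violate them contribute negligibly. Every quadratic term is now a ferromagnetic interaction plus a local field. The coefficients are polynomially bounded and may be rounded to inverse polynomial precision. So we have a ferromagnetic Ising model with local fields, whose partition function is AP-reducible to \nBIS~\cite{GJ07}.

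Conversely, complementing the variables on one side of a bipartite graph turns its independent set polytope into a system of difference constraints. Its matroid is graphic, and so has no $R_{12}$ minor. Hence \nBIS{} is a special case.
\end{proof}

\section{The remaining case}\label{sec:remaining}

Lemma~\ref{lem:unary}, the first part of Lemma~\ref{lem:pieces}, and Lemma~\ref{lem:flows} need no excluded minor. They therefore reduce the unrestricted problem \nPoints{} to \nPiece{} on graphic systems. By the L$^\natural$-concavity noted above, a table on a triangle is a log-supermodular function of the heights of three vertices. Such tables are all that prevents the proof of Theorem~\ref{thm:classes}(b) from covering every TU matrix. We do not know how to simulate them by pairwise interactions. Whether log-supermodular counting reduces to \nBIS{} in general is a known open problem~\cite{CDGJLMR}; see Liu and Yin~\cite{LY} for recent algorithmic progress on both.

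So the question of Guo and Jerrum remains open. By Theorem~\ref{thm:main}, an answer for vertices of TU 0/1 polytopes will also be the answer for lattice points of all TU polytopes.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann.\ of Math.}, 192:821--891, 2020.

\bibitem{CDGJLMR} X.~Chen, M.~Dyer, L.~A. Goldberg, M.~Jerrum, P.~Lu, C.~McQuillan and D.~Richerby. The complexity of approximating conservative counting CSPs. \emph{J. Comput.\ System Sci.}, 81:311--329, 2015.

\bibitem{CL} X.~Chen and K.~Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem{CD} M.~Cryan and M.~Dyer. A polynomial-time algorithm to approximately count contingency tables when the number of rows is constant. \emph{J. Comput.\ System Sci.}, 67:291--310, 2003.

\bibitem{CDR} M.~Cryan, M.~Dyer and D.~Randall. Approximately counting integral flows and cell-bounded contingency tables. \emph{SIAM J. Comput.}, 39:2683--2703, 2010.

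\bibitem{CI} P.~Csikv\'ari and A.~Imolay. Covers, orientations and factors. \emph{Electron.\ J. Combin.}, 27, 2020.

\bibitem{DFK} M.~Dyer, A.~Frieze and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 38:1--17, 1991.

\bibitem{DGGJ} M.~Dyer, L.~A. Goldberg, C.~Greenhill and M.~Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica}, 38:471--500, 2004.

\bibitem{GJ07} L.~A. Goldberg and M.~Jerrum. The complexity of ferromagnetic Ising with local fields. \emph{Combin.\ Probab.\ Comput.}, 16:43--61, 2007.

\bibitem{GJ13} L.~A. Goldberg and M.~Jerrum. A polynomial-time algorithm for estimating the partition function of the ferromagnetic Ising model on a regular matroid. \emph{SIAM J. Comput.}, 42:1132--1157, 2013.

\bibitem{GJ23} H.~Guo and M.~Jerrum. Counting vertices of integral polytopes defined by facets. \emph{Discrete Comput.\ Geom.}, 70:975--990, 2023.

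\bibitem{GJ26} H.~Guo and M.~Jerrum. Approximate counting of vertices of 0/1 polytopes: a stronger hardness result. arXiv:2608.22290, 2026.

\bibitem{KV} R.~Kannan and S.~Vempala. Sampling lattice points. In \emph{Proc.\ 29th STOC}, 696--700, 1997.

\bibitem{LMY} J.~Leake and M.~Mohammadi Yekta. Log-concavity and approximate counting for totally unimodular polytopes. arXiv:2609.39917, 2026.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{Mur} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{OAI} OpenAI. An FPRAS for cell-bounded contingency tables. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Oxl} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{RS} N.~Robertson and P.~Seymour. Excluding a graph with one crossing. In \emph{Graph Structure Theory}, Contemp.\ Math.\ 147, 669--675. AMS, 1993.

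\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Sey} P.~D. Seymour. Decomposition of regular matroids. \emph{J. Combin.\ Theory Ser.~B}, 28:305--359, 1980.

\bibitem{Tru} K.~Truemper. \emph{Matroid Decomposition}. Academic Press, 1992.

\end{thebibliography}

\end{document}
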